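\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{{\vec{s}}}
\newcommand{\vp}{\varphi}
\newcommand{\Sss}{{\Sigma_{\mathrm{ss}}}}
\newcommand{\Ep}{E[p^\infty]}
\newcommand{\col}{\mathrm{Col}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
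\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\begin{document}

\title[A determinant formula for the growth of sha]{A determinant formula for the growth of Tate--Shafarevich groups of elliptic curves with mixed reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei and Lim studied the Mordell--Weil ranks and Tate--Shafarevich groups of an elliptic curve with mixed good reduction above $p$ along a cyclotomic $\Zp$-extension, assuming that the multiply signed Selmer groups are cotorsion. We give a short proof of their rank bound and, under the same hypotheses, express the growth of the Tate--Shafarevich groups by a single determinant. Expanding it gives their growth formula, with one correction term and with a restriction when $p=3$. Examples show that, under standard conjectures, neither change can be omitted.
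\end{abstract}

\subjclass[2020]{11R23 (primary); 11G05 (secondary)}
\keywords{Iwasawa theory, elliptic curves, Tate--Shafarevich groups, signed Selmer groups}

\maketitle

\section{Introduction}

Fix an odd prime $p$, number fields $K\subset F$, and an elliptic curve $E/K$ with good reduction above $p$. Let $\Sss$ be the set of primes of $F$ above $p$ where the reduction is supersingular. Let $F_\infty=\bigcup F_n$ be the cyclotomic $\Zp$-extension of $F$, with Iwasawa algebra $\Lambda=\Zp[[X]]$. To each $\fs=(s_w)\in\{\sharp,\flat\}^\Sss$, Lei and Lim \cite{LL} attach a Selmer group $\Sel^\fs(E/F_\infty)$, recalled in \S\ref{S:signed}. We work under their hypotheses:
\begin{itemize}
\item[(S1)] $p$ is totally split in $K$ and unramified in $F$;
\item[(S2)] $\Sss\neq\emptyset$;
\item[(S3)] $\Sel^\fs(E/F_\infty)^\vee$ is $\Lambda$-torsion for every $\fs$.
\end{itemize}
The Iwasawa invariants of the modules in (S3) are denoted by $\mu_\fs$ and $\lambda_\fs$.

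\begin{lthm}\label{thm:A}
If (S1)--(S3) hold, the ranks of the groups $E(F_n)$ are bounded.
\end{lthm}

This is \cite[Theorem~A]{LL}. To state the growth formula, let $w\in\Sss$ lie above the prime $v$ of $K$. Put $f_w=[F_w:\Qp]$ and let $a_w$ be the trace of Frobenius of $E$ over $K_v=\Qp$. By Hasse's bound, either $a_w=0$, or $p=3$ and $a_w=\pm3$. With $\ord_p(0)=\infty$ and $\phi$ Euler's function, set
\begin{gather*}
q_w(n)=\begin{cases}p^{-1}+p^{-3}+\dots+p^{1-n}&\text{for $n$ even,}\\
\ord_p(a_w)+p^{-2}+p^{-4}+\dots+p^{1-n}&\text{for $n$ odd,}\end{cases}\\
S(\fs,n)=\phi(p^n)\Big(\sum_{s_w=\sharp}f_w\,q_w(n)+\sum_{s_w=\flat}f_w\,q_w(n-1)\Big),\qquad
\delta_\fs=2\cdot\#\{w: s_w=\sharp,\ a_w=0,\ 4\mid f_w\}.
\end{gather*}
Our $S$ is the function called $S$ for odd $n$, and $T$ for even $n$, in \cite[Proposition~5.3]{LL}. Let $\epsilon_n=\zeta_{p^n}-1$, and let $h_{w,n}$ be the first row of $H_n(\epsilon_n)$, where $H_n$ is the matrix \eqref{eq:matrices} with $a=a_w$.

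\begin{lthm}\label{thm:B}
Assume (S1)--(S3), and assume that every $\sha(E/F_n)[p^\infty]$ is finite, of order $p^{e_n}$. Let $r_\infty=\lim\rank E(F_n)$.
\begin{itemize}
\item[(i)] There is a polynomial $D$ over $\Lambda$ in variables $(x_w,y_w)_{w\in\Sss}$, homogeneous of degree $f_w$ in each pair, with the following properties. For every $\fs$, the coefficient of $\prod_{s_w=\sharp}x_w^{f_w}\prod_{s_w=\flat}y_w^{f_w}$ is $X^{\delta_\fs}$ times a characteristic element of $\Sel^\fs(E/F_\infty)^\vee$. If $D_n$ is the value of $D$ at $X=\epsilon_n$, $(x_w,y_w)=h_{w,n}$, then
\[
e_n-e_{n-1}=\ord_{\epsilon_n}D_n-r_\infty\qquad(n\gg0).
\]
\item[(ii)] Suppose that $\sum_{a_w\ne0}f_w\le1$ (which always holds if $p\ge5$), or that $\mu_{\vec\sharp}=\mu_{\vec\flat}=0$ for the two constant vectors. Then there is a vector $\fs$, depending only on the parity of $n$, such that
\begin{equation}\label{eq:main}
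e_n-e_{n-1}=S(\fs,n)+\phi(p^n)\mu_\fs+\lambda_\fs+\delta_\fs-r_\infty\qquad(n\gg0).
\end{equation}
It is the vector that minimizes the right-hand side.
\end{itemize}
\end{lthm}

Over $\QQ$, formulas of this kind are due to Kurihara \cite{Kur}, Perrin-Riou \cite{PR03}, Kobayashi \cite{Kob}, Pollack \cite{Pol} and Sprung \cite{Spr}. The argument of \cite{LL}, like the later one of I\c{s}\i k and Lei \cite{IL}, follows Kobayashi and computes Kobayashi ranks of modules built from global Iwasawa cohomology.

Our starting point is closer to Perrin-Riou \cite{PR90,PR03} and to Iovita and Pollack \cite[Theorem~3.1 and \S\S6--7]{IP}, who treat $a_p=0$ with $p$ totally split. As they do, we recover the Selmer groups of the layers from a non-torsion Iwasawa module by dividing out local points. Determinants of Coleman maps are also used by Lei and Ponsinet \cite{LP} to bound ranks. The simplification here is that an index of local points equals the order of the cokernel of a Coleman map, because a Herbrand quotient is trivial (Corollary~\ref{cor:herbrand}). The growth formula then comes from the snake lemma. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use no Kobayashi ranks, Poitou--Tate sequences, global Iwasawa cohomology, fine Selmer groups, ordinary Coleman maps or Honda theory, and no result of \cite{LL}.

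\begin{remark}\label{rk:compare}
Theorem~\ref{thm:B}(ii) differs from \cite[Theorem~B]{LL} in two ways. Where they differ, we do not prove the statement printed there, and \S\ref{S:examples} shows that it contradicts standard conjectures.

First, $\delta_\fs$ is absent from \cite{LL}. It vanishes unless $4$ divides some $f_w$. It comes from the semilinearity of Frobenius over $F_w$, which \cite[Remark~2.3]{LL} does not take into account. The phenomenon was found by Kitajima and Otsuki \cite{KO}.

Second, \cite{LL} does not impose the condition in (ii), which is a restriction only for $p=3$. Without it, the dominant term of $D_n$ need not belong to any $\fs$. Part (i) holds in all cases.
\end{remark}

In \S\ref{S:signed} we recall the Coleman maps and Selmer groups. Two algebraic lemmas occupy \S\ref{S:alg}, the local computations are in \S\ref{S:local}, and the theorems are proved in \S\ref{S:proofs}. The examples of \S\ref{S:examples} are not used in the proofs.

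\subsection{Notation}
We put $X=\gamma-1$ for a topological generator $\gamma$ of $\Gamma=\Gal(F_\infty/F)$, and $\omega_n=(1+X)^{p^n}-1$, $\Phi_n=\omega_n/\omega_{n-1}$. We write $M/g$ for $M/gM$. The roots of unity satisfy $\zeta_{p^{n+1}}^p=\zeta_{p^n}$, and $\ord_{\epsilon_n}=\phi(p^n)\ord_p$. By Weierstrass preparation, every non-zero $g\in\Lambda$ satisfies
\begin{equation}\label{eq:weier}
\ord_{\epsilon_n}g(\epsilon_n)=\phi(p^n)\mu(g)+\lambda(g)\qquad(n\gg0).
\end{equation}
For a finitely generated $\Zp$-module $Y$, we write $e(Y)$ for the length of its torsion submodule. The Tate module of $E$ is $T$.

\section{Signed Coleman maps and Selmer groups}\label{S:signed}

\subsection{Coleman maps}\label{S:col}
Fix $w\in\Sss$ and write $a=a_w$, $f=f_w$, $k=F_w$, $k_n=F_{n,w}$, $G_n=\Gal(k_n/k)$. Let $\cO$ be the ring of integers of $k$, let $\sigma$ be its Frobenius, and put $\Lambda_\cO=\Lambda\otimes\cO$.

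Since $k$ is unramified and the reduction is supersingular, $E(k)[p]=0$. As $\Gamma$ is pro-$p$, also $E(k_\infty)[p]=0$. Put $P=\varprojlim H^1(k_n,T)$. Inflation-restriction and local duality give $P/\omega_n=H^1(k_n,T)$, which is $\Zp$-free of rank $2fp^n$. Hence $P$ is $\Lambda$-free of rank $2f$. Corestriction from $k_n$ to $k_{n-1}$ is the projection, and restriction is multiplication by $\Phi_n$.

Let $E_n=\widehat E(k_n)\subset P/\omega_n$ be the group of local points, and let $N_n\subset P$ be its preimage. Let $\omega_E$ be a N\'eron differential and $\log:E_n\hookrightarrow k_n$ the associated logarithm. For $z\in P$, define $\exp_n^*(z)\in k_n$ in terms of the Tate pairing on $H^1(k_n,T)$ by
\[
\langle z,Q\rangle=\Tr_{k_n/\Qp}\big(\exp^*_n(z)\log Q\big)\qquad(Q\in E_n).
\]
The pairing is perfect and $E_n$ is its own annihilator. So $\exp_n^*$ has kernel $N_n$, and its image is the lattice dual to $\log E_n$. Moreover $\exp^*_{n-1}=\Tr_{k_n/k_{n-1}}\circ\exp^*_n$.

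Put
\begin{equation}\label{eq:matrices}
A=\begin{pmatrix}0&-1/p\\1&a/p\end{pmatrix},\qquad C_n=\begin{pmatrix}a&1\\-\Phi_n&0\end{pmatrix},\qquad H_n=C_n\cdots C_1,\qquad M_{\log}=\lim_n A^{n+1}H_n.
\end{equation}
In the basis $(\omega_E,\vp\omega_E)$ of the Dieudonn\'e module of $T$ over $k$, Frobenius acts by $\vp=\sigma A$. At a character $\theta$ of $G_n$ we have $C_i(\theta)=A^{-1}$ for $i>n$, so
\begin{equation}\label{eq:Mlog}
M_{\log}(\theta)=A^{n+1}H_n(\theta).
\end{equation}
Let $\cL$ be Perrin-Riou's regulator on $P$. As in \cite[\S2.1]{LL}, the Coleman maps are determined by
\[
\cL(z)=\begin{pmatrix}\omega_E&\vp\omega_E\end{pmatrix}M_{\log}\,\col(z),\qquad \col=\begin{pmatrix}\col_\sharp\\ \col_\flat\end{pmatrix}:P\longrightarrow\Lambda_\cO^{2}.
\]
Such $\Lambda$-linear maps exist by \cite[Theorem~2.13]{BL}. (Apply it to the $\Zp$-basis obtained by multiplying $\omega_E$ and $\vp\omega_E$ by a basis of $\cO$. The logarithmic matrix there is then $\sigma\otimes M_{\log}$.)

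Besides this definition we need only the interpolation formulas \cite[Lemma~2.8]{BL}:
\begin{align}
\cL(z)(\mathbf 1)&=(1-\vp)(1-p^{-1}\vp^{-1})^{-1}\big(\exp^*_0(z)\,\omega_E\big),\label{eq:int0}\\
\cL(z)(\theta)&=\vp^{n+1}\Big(\tau(\theta)\sum_{g\in G_n}\theta^{-1}(g)\exp_n^*(z)^g\,\omega_E\Big)\qquad\text{for $\theta$ of order $p^n>1$}.\label{eq:intn}
\end{align}
Here $\sigma$ and $\vp$ are extended $\Qp(\mu_{p^\infty})$-linearly. The Gauss sum is $\tau(\theta)=\sum_{g\in G_n}\theta(g)\eta_n^g\ne0$, where $\eta_n$ is the trace of $\zeta_{p^{n+1}}$ from $k(\zeta_{p^{n+1}})$ to $k_n$. We write $\kappa_n(z)\in\Lambda_\cO$ for the first entry of $H_n\col(z)$.

\subsection{Selmer groups}\label{S:sel}
Outside the local discussions, $P$, $E_n$, $N_n$ and $\kappa_n$ denote the direct sums of the above objects over $w\in\Sss$. Put $m=\sum_{w\in\Sss}f_w$. Then $P\cong\Lambda^{2m}$, and we identify $\bigoplus_w\Lambda_{\cO_w}$ with $\Lambda^m$. Put $\col_\fs=\bigoplus_w\col_{s_w,w}:P\to\Lambda^m$.

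Let $\cX$ be the Pontryagin dual of the group of classes in $H^1(F_\infty,\Ep)$ that satisfy the usual Selmer conditions outside $\Sss$. It is a finitely generated $\Lambda$-module. It surjects onto $\Sel_{p^\infty}(E/F_\infty)^\vee$, whose rank is at least $m$ by \cite[Theorem~1.7]{Gre}. Localization at $\Sss$ dualizes to a map $\partial:P\to\cX$. The group $\Sel^\fs(E/F_\infty)$ is obtained by further requiring orthogonality to $\ker\col_\fs$, so
\begin{equation}\label{eq:signed}
\Sel^\fs(E/F_\infty)^\vee=\cX/\partial(\ker\col_\fs).
\end{equation}

\begin{lemma}\label{lem:control}
The natural map $\cX\to\cX_n:=\Sel_{p^\infty}(E/F_n)^\vee$ is onto. Its kernel $I_n$ contains $\omega_n\cX+\partial N_n$ with bounded index, and $\Phi_nI_{n-1}\subset I_n\subset I_{n-1}$.
\end{lemma}
\begin{proof}
As $E(F_\infty)[p]=0$, restriction identifies $H^1(F_n,\Ep)$ with the $\Gal(F_\infty/F_n)$-invariants of $H^1(F_\infty,\Ep)$. The annihilator of $\omega_n\cX+\partial N_n$ therefore consists of the classes over $F_n$ that satisfy the Selmer conditions at $\Sss$ over $F_n$, and the remaining conditions over $F_\infty$. For a prime $u$ not above $\Sss$, the kernel of $H^1(F_{n,u},E)[p^\infty]\to H^1(F_{\infty,u},E)$ has bounded order, and it is zero if $u\nmid p$ is good \cite[Lemmas~3.3 and~3.4]{Gre}. Only finitely many primes of $F_\infty$ are bad or divide $p$, so the index is bounded. The last assertion is dual to the fact that restriction and corestriction preserve Selmer groups.
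\end{proof}

\section{Growth and determinants}\label{S:alg}

Let $M$ be a finitely generated $\Lambda$-module. Call a sequence of submodules $J_n\supset\omega_nM$ a \emph{tower} if $\Phi_nJ_{n-1}\subset J_n\subset J_{n-1}$ for all $n\geq1$.

\begin{lemma}\label{lem:tower}
Let $J_n\subset J'_n$ be towers with $[J_n':J_n]$ bounded. Suppose that for $n\gg0$ the map $\Phi_n:M/J_{n-1}\to M/J_n$ is injective, with cokernel of finite length $d_n$. Then for $n\gg0$ the $\Zp$-rank of $M/J'_n$ is a constant $r$, and
\[
e(M/J_n')-e(M/J'_{n-1})=d_n-r.
\]
\end{lemma}
\begin{proof}
The modules $Y_n=M/J_n$ eventually have constant rank $r$, so the projection $Y_n\to Y_{n-1}$ is an isomorphism modulo torsion. Composed with $\Phi_n:Y_{n-1}\to Y_n$ it gives multiplication by $p$, because $\Phi_n\equiv p\bmod\omega_{n-1}$. Thus $\Phi_n$ has cokernel of length $r$ on the torsion-free quotients, and $d_n=e(Y_n)-e(Y_{n-1})+r$. Finally, $\Phi_n$ embeds $J'_{n-1}/J_{n-1}$ in $J'_n/J_n$. The orders of these groups are bounded, hence eventually constant.
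\end{proof}

Now suppose that $M$ has rank $m$ and no non-zero finite submodule. Then there is a resolution $0\to\Lambda^b\xrightarrow{\rho}\Lambda^{b+m}\to M\to0$ \cite[Proposition~5.3.19]{NSW}. Let $P\cong\Lambda^{2m}$ and fix a map $\partial:P\to M$, with a lift $\tilde\partial:P\to\Lambda^{b+m}$. For $\kappa:P\to\Lambda^m$, put
\[
\Delta(\kappa)=\det\left(\begin{pmatrix}\rho&\tilde\partial\\0&\kappa\end{pmatrix}:\Lambda^b\oplus P\longrightarrow\Lambda^{b+m}\oplus\Lambda^m\right).
\]

\begin{lemma}\label{lem:det}
\begin{itemize}
\item[(a)] If $\coker\kappa$ and $M/\partial(\ker\kappa)$ are torsion, then $\Delta(\kappa)$ generates the product of their characteristic ideals.
\item[(b)] Suppose that $\Delta(\kappa)(\epsilon_n)\ne0$, and let bars denote reduction modulo $\Phi_n$. Then $M[\Phi_n]=0$, the map $\bar\partial$ is injective on $\ker\bar\kappa$, and
\[
\ord_{\epsilon_n}\Delta(\kappa)(\epsilon_n)=e(\coker\bar\kappa)+e\big(\bar M/\bar\partial(\ker\bar\kappa)\big),
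\]
both groups on the right being finite.
\end{itemize}
\end{lemma}
\begin{proof}
The cokernel of the square matrix is an extension of $\coker\kappa$ by $M/\partial(\ker\kappa)$, which gives (a). The same description holds over the valuation ring $\Lambda/\Phi_n=\Zp[\zeta_{p^n}]$, which gives the formula in (b). In that case the reduced matrix is injective. Hence so are $\bar\partial|_{\ker\bar\kappa}$ and $\bar\rho$, and $\ker\bar\rho\cong M[\Phi_n]$.
\end{proof}

\section{Local analysis}\label{S:local}

In this section $w\in\Sss$ is fixed and the notation is that of \S\ref{S:col}.

\subsection{Local points and Coleman maps}
The next proof compares $\log E_n$ with the maximal ideal $\fm_n$ of $k_n$. Kobayashi \cite[\S8]{Kob} does this by Honda theory; for us a count of volumes suffices.

\begin{proposition}\label{prop:graded}
For $n\ge1$, the map $\kappa_n$ induces an isomorphism $N_{n-1}/N_n\cong\omega_{n-1}\Lambda_\cO/\omega_n\Lambda_\cO$.
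\end{proposition}
\begin{proof}
Let $V\subset k_n$ be the kernel of the trace to $k_{n-1}$. It is dual to $k_n/k_{n-1}$ under the trace form. Define
\[
\Theta:V\to k[G_n],\qquad \Theta(y)=\sum_{g\in G_n}\Tr_{k_n/k}(y\,\eta_n^g)\,g.
\]
At a character $\theta$ of $G_n$, the value of $\Theta(y)$ is $\big(\sum_g\theta(g)\eta_n^g\big)\big(\sum_g\theta^{-1}(g)y^g\big)$. The second factor vanishes if $\theta$ is not faithful, and the first is $\tau(\theta)\neq0$ if it is. So $\Theta$ is an isomorphism onto $\omega_{n-1}k[G_n]$. Evaluating at all characters of $G_n$ and using \eqref{eq:Mlog}--\eqref{eq:intn}, we find
\[
\kappa_n(z)\equiv\sigma^{n+1}\Theta(\exp_n^*z)\mod\omega_n\qquad(z\in N_{n-1}).
\]
Since $\kappa_n$ is integral, it follows that $\exp_n^*$ embeds $N_{n-1}/N_n$ in the lattice $W=\Theta^{-1}(\cO[G_n])$. It remains to show that $\exp^*_n(N_{n-1})$ and $W$ have the same covolume.

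The lattice $\exp^*_n(N_{n-1})$ is dual to the image of $\log E_n$ in $k_n/k_{n-1}$. As $\log$ is injective and equivariant, this image is $\log E_n/\log E_{n-1}$. Also $\log E_n$ has the same covolume as $\fm_n$, since $\log$ maps $\widehat E(\fm_n^j)$ onto $\fm_n^j$ for large $j$; likewise at level $n-1$. So the image has the covolume of $\fm_n/\fm_{n-1}=\cO_{k_n}/\cO_{k_{n-1}}$.

The trace $\cO[\zeta_{p^{n+1}}]\to\cO_{k_n}$ is onto, as the degree is $p-1$. It sends the primitive $p^{n+1}$-th roots of unity to the conjugates of $\eta_n$, and the other $p^{n+1}$-th roots into $\cO_{k_{n-1}}$. Hence the $\eta_n^g$ span $\cO_{k_n}/\cO_{k_{n-1}}$ over $\cO$. As $k$ is unramified, the dual of this lattice is $W$.
\end{proof}

\begin{corollary}\label{cor:herbrand}
Let $\bar\kappa_n:P/\Phi_n\to\Lambda_\cO/\Phi_n$ be induced by $\kappa_n$, and let $L_n$ be the image of $E_n$ in $P/\Phi_n$. Then $L_n\subset\ker\bar\kappa_n$, and $[\ker\bar\kappa_n:L_n]=\#\coker\bar\kappa_n<\infty$.
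\end{corollary}
\begin{proof}
After multiplication by $\omega_{n-1}$, Proposition~\ref{prop:graded} identifies $\bar\kappa_n$ with the natural map $\omega_{n-1}P/\omega_nP\to N_{n-1}/N_n$, and $L_n$ with $\omega_{n-1}E_n$. This map has kernel $E_n[\Phi_n]$ and cokernel $E_{n-1}/\Tr E_n$. So the two numbers are the orders of $\widehat H^{-1}(G,E_n)$ and $\widehat H^0(G,E_n)$, where $G=\Gal(k_n/k_{n-1})$. They agree because $E_n\otimes\Qp\cong k_n$ is free over $\Qp[G]$.
\end{proof}

For the next statement, compare \cite[Proposition~2.2]{LL} when $f=1$, and \cite[Theorem~1.2]{Kat} in general.

\begin{corollary}\label{cor:image}
The image of $\col$ contains $X\Lambda_\cO^2$. The map $\col_\flat$ is onto, and $\coker\col_\sharp=\cO/(a-\sigma-\sigma^{-1})\cO$. The characteristic ideal of this cokernel is $(X^2)$ if $a=0$ and $4\mid f$, and $(1)$ otherwise.
\end{corollary}
\begin{proof}
We have $A+p^{-1}A^{-1}=a/p$, so $(1-p^{-1}\sigma^{-1}A^{-1})(1-\sigma^{-1}A)=p^{-1}(p-a\sigma^{-1}+\sigma^{-2})$. Now \eqref{eq:int0} and $M_{\log}(\mathbf 1)=A$ give
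\[
\col(z)(\mathbf 1)=A^{-1}(1-\sigma A)(1-\sigma^{-1}A)\begin{pmatrix}t\\0\end{pmatrix}=\begin{pmatrix}(a-\sigma-\sigma^{-1})t\\(1-p)t\end{pmatrix},\qquad t=(p-a\sigma^{-1}+\sigma^{-2})^{-1}p\exp_0^*(z).
\]
Since $\log E_0=p\cO$, the element $t$ ranges over $\cO$.

In particular $X^{-1}\col$ is integral on $N_0$. We have $\kappa_1=a\col_\sharp+\col_\flat$ and $\kappa_2=a\kappa_1-\Phi_1\col_\sharp$. Apply Proposition~\ref{prop:graded} and reduce modulo $(p,X)$. The case $n=1$ shows that $X^{-1}\col_\flat$ maps $N_0$ onto $\cO/p$ and kills $N_1$. It also shows that $\omega_1\mid\kappa_1$ on $N_1$, where therefore $\omega_1^{-1}\kappa_2\equiv-X^{-1}\col_\sharp$. So the case $n=2$ shows that $X^{-1}\col_\sharp$ maps $N_1$ onto $\cO/p$. By Nakayama's lemma, $\col(N_0)=X\Lambda_\cO^2$.

The two cokernels can thus be read off from the display. The eigenvalues of $\sigma$ on $k$ are the $f$-th roots of unity $\xi$, each occurring once. As $a\in\{0,\pm3\}$, the equation $\xi+\xi^{-1}=a$ holds only for $a=0$ and $\xi^2=-1$.
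\end{proof}

\subsection{The rows $h_{w,n}$}
The following valuations are due to Sprung \cite{Spr}.

\begin{lemma}\label{lem:val}
We have $h_{w,n}=(u_n,u_{n-1})$, where $\ord_pu_n=q_w(n)$. Replacing $a$ by $-a$ multiplies $u_n$ by $(-1)^n$.
\end{lemma}
\begin{proof}
Since $\Phi_{j+1}(\epsilon_n)=\Phi_j(\epsilon_{n-1})$, we have $H_n(\epsilon_n)=H_{n-1}(\epsilon_{n-1})C_1(\epsilon_n)$. So $h_{w,n}=(u_n,u_{n-1})$ with
\[
u_0=1,\qquad u_1=a,\qquad u_n=au_{n-1}-\Phi_1(\epsilon_n)u_{n-2}.
\]
Here $\ord_p\Phi_1(\epsilon_n)=p^{1-n}$ for $n\ge2$. By induction, $au_{n-1}$ is zero or has larger valuation than the other term. Both claims follow.
\end{proof}

Thus, if $a=0$, the entry of odd index vanishes. If $a=\pm3$, then $\ord_3u_n$ tends to $3/8$ for even $n$ and to $9/8$ for odd $n$, so the valuations of the two entries differ by $3/4+o(1)$.

The last lemma is needed only for $p=3$. In it we regard elements of $\Lambda$ as functions of $\zeta=1+X$. The matrix $U$ in its proof imitates the action of $\Gamma$ on a Wach module.

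\begin{lemma}\label{lem:three}
Let $p=a=3$. For $\zeta$ of order $3^n>1$, let $h(\zeta)$ be the first row of $H_n(\zeta)$. If $Q\in\Lambda[x,y]$ is homogeneous and non-zero, then $Q(\zeta;h(\zeta))=0$ for only finitely many $\zeta$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is irreducible, of degree $d$. If $d\le2$, then \eqref{eq:weier} and the gap $3/4$ show that the non-zero terms of $Q(\zeta;h(\zeta))$ have distinct valuations for $n\gg0$. So let $d\ge3$. Choose $\xi$ of order $3^j>1$ at which the discriminant of $Q$ does not vanish. Put $c=1+3^j$, and write $g^{[c]}(\zeta)=g(\zeta^c)$.

The matrix $U_n=H_n^{-1}H_n^{[c]}$ has entries in $\Lambda$. Indeed $C_i^{[c]}\equiv C_i\bmod\omega_i$, and $\Phi_iC_i^{-1}$ is integral. So $B\equiv1\bmod\omega_i$ implies $C_i^{-1}BC_i^{[c]}\equiv1\bmod\omega_{i-1}$, and we apply this for $i=n,\dots,1$. If $\zeta$ has order $3^i$ with $1\le i\le n$, then $H_n(\zeta)=A^{i-n}H_i(\zeta)$, whence $h(\zeta)U_n(\zeta)=h(\zeta^c)$. From $\det H_n=\omega_n/X$ we get $\det U_n(\xi)=c$ for $n\ge j$. A limit point $U$ of the $U_n$ in the compact ring $M_2(\Lambda)$ therefore satisfies
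\[
h(\zeta)U(\zeta)=h(\zeta^c)\ \text{ for all $\zeta$},\qquad \det U(\xi)=c.
\]
As $\xi^c=\xi$, the eigenvalues of $U(\xi)$ are $1$ and $c$.

Suppose that $Q(\zeta;h(\zeta))=0$ for infinitely many $\zeta$. Since $\zeta^c$ is conjugate to $\zeta$ over $\QQ_3$, the form $Q'=Q^{[c]}((x,y)U)$ vanishes at the same points. The resultant of $Q$ and $Q'$ is then an element of $\Lambda$ with infinitely many zeros, so it is zero, and $Q$ divides $Q'$. Specializing at $\xi$, we see that $U(\xi)$ permutes the $d\ge3$ distinct zeros of $Q(\xi;x,y)$ on $\mathbb P^1$. Some power of $U(\xi)$ is then scalar, which is impossible as $c$ is not a root of unity.
\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

Assume (S1)--(S3) and return to the notation of \S\ref{S:sel}. By Corollary~\ref{cor:image}, $\ker\col_\fs$ has rank $m$. So \eqref{eq:signed} and (S3) give $\rank_\Lambda\cX\le m$, and hence equality. Let $\cX_{\mathrm{fin}}$ be the maximal finite submodule of $\cX$. We apply \S\ref{S:alg} to $M=\cX/\cX_{\mathrm{fin}}$ and define
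\[
D=\Delta\Big(\bigoplus_{w\in\Sss}(x_w\col_{\sharp,w}+y_w\col_{\flat,w})\Big).
\]
The pair $(x_w,y_w)$ occurs linearly in $f_w$ rows of the matrix, so $D$ has the required homogeneity. Moreover $D_n=\Delta(\kappa_n)(\epsilon_n)$. The coefficient attached to $\fs$ in Theorem~\ref{thm:B}(i) is $\Delta(\col_\fs)$. By Lemma~\ref{lem:det}(a), \eqref{eq:signed} and Corollary~\ref{cor:image}, it is $X^{\delta_\fs}$ times a characteristic element of $\Sel^\fs(E/F_\infty)^\vee$. In particular it is non-zero.

\begin{lemma}\label{lem:nonzero}
We have $D_n\ne0$ for $n\gg0$.
\end{lemma}
\begin{proof}
Fix the parity of $n$. If $a_w=0$, then $h_{w,n}$ is a non-zero multiple of a fixed vector, $(1,0)$ or $(0,1)$. Substitute this vector for $(x_w,y_w)$ in $D$. If $a_w=\pm3$, substitute $(x,\pm y)$. We obtain a form $Q\in\Lambda[x,y]$, and $Q\neq0$ because $Q(1,0)$ is some $\Delta(\col_\fs)$. If all $a_w$ vanish, then $Q\in\Lambda$ and $D_n$ is a non-zero multiple of $Q(\epsilon_n)$, so \eqref{eq:weier} applies. Otherwise $D_n$ is a non-zero multiple of $Q(\zeta_{3^n};h(\zeta_{3^n}))$ by Lemma~\ref{lem:val}, and Lemma~\ref{lem:three} applies.
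\end{proof}

\begin{proposition}\label{prop:growth}
For $n\gg0$, the $\Zp$-rank of $\cX_n$ is a constant $r$, and $e(\cX_n)-e(\cX_{n-1})=\ord_{\epsilon_n}D_n-r$.
\end{proposition}
\begin{proof}
Let $n\gg0$, so that Lemma~\ref{lem:det}(b) applies to $\kappa_n$. The map $\partial$ induces a commutative diagram
\[
\begin{array}{ccccccccc}
0&\to&E_{n-1}&\xrightarrow{\ \Phi_n\ }&E_n&\to&L_n&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&M/\omega_{n-1}&\xrightarrow{\ \Phi_n\ }&M/\omega_n&\to&M/\Phi_n&\to&0.
\end{array}
\]
The top row is exact because a point of $E_n$ fixed by $\Gal(F_n/F_{n-1})$ lies in $E_{n-1}$. The bottom row is exact because $M[\Phi_n]=0$. The right vertical map is injective because $L_n\subset\ker\bar\kappa_n$. With $J_n=\omega_nM+\partial N_n$, the snake lemma gives
\[
0\to M/J_{n-1}\xrightarrow{\ \Phi_n\ }M/J_n\to\bar M/\bar\partial L_n\to0.
\]
By Corollary~\ref{cor:herbrand} and Lemma~\ref{lem:det}(b), the last term has length
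\[
e(\ker\bar\kappa_n/L_n)+e\big(\bar M/\bar\partial(\ker\bar\kappa_n)\big)=e(\coker\bar\kappa_n)+e\big(\bar M/\bar\partial(\ker\bar\kappa_n)\big)=\ord_{\epsilon_n}D_n.
\]
Let $J_n'$ be the image of $I_n$ in $M$. By Lemmas~\ref{lem:control} and~\ref{lem:tower}, the proposition holds with $M/J_n'$ in place of $\cX_n$. Now $M/J'_n$ is the quotient of $\cX_n$ by $\cX_{\mathrm{fin}}/(\cX_{\mathrm{fin}}\cap I_n)$. This finite group is eventually constant, since the $I_n$ decrease.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The Kummer sequence dualizes to
\[
0\to\sha(E/F_n)[p^\infty]^\vee\to\cX_n\to\operatorname{Hom}(E(F_n),\Zp)\to0.
\]
So Proposition~\ref{prop:growth} gives Theorem~\ref{thm:A}. If the groups on the left are finite, then $e(\cX_n)=e_n$ and $r=r_\infty$, which gives Theorem~\ref{thm:B}(i).

For (ii), fix the parity of $n$. Put $\star=\sharp$ if $n$ is even and $\star=\flat$ if $n$ is odd, so that $\star$ marks the entry of $h_{w,n}$ of smaller valuation. Expand $D_n$ into monomials. By \eqref{eq:weier} and Lemma~\ref{lem:val}, for $n\gg0$ the term attached to $\fs$ has $\ord_{\epsilon_n}$ equal to
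\[
S(\fs,n)+\phi(p^n)\mu_\fs+\lambda_\fs+\delta_\fs.
\]
It suffices to show that one of these terms, the same for all large $n$ of the given parity, has smaller valuation than every other term of $D_n$.

If all $a_w$ vanish, the term attached to $\vec\star$ is the only non-zero one. If $\sum_{a_w\ne0}f_w=1$, there are exactly two non-zero terms, each attached to a sign vector. Their $3$-adic valuations differ by a fixed integer plus $3/4+o(1)$, so one of them is eventually the smaller. If $\mu_{\vec\star}=0$, the coefficient attached to $\vec\star$ has $\ord_p$ tending to $0$ at $\epsilon_n$. Every other monomial vanishes or exceeds the monomial of $\vec\star$ in $\ord_p$ by at least $3/4+o(1)$, and all coefficients are integral. So the term attached to $\vec\star$ is the smallest.
\end{proof}

\section{Two examples}\label{S:examples}

\subsection{The term $\delta_\fs$}
Take $K=\QQ$, $E:y^2=x^3-x$, $p=7$ and $F=\QQ(\zeta_5)$. Then $\Sss=\{w\}$ with $a_w=0$ and $f_w=4$. For even $n$ we have $S(\flat,n)=\infty$, and \eqref{eq:main} holds with $\fs=\sharp$ and $\delta_\fs=2$. So if (S3) holds and the groups $\sha(E/F_n)[7^\infty]$ are finite, the formula without $\delta_\fs$ is off by $2$.

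\subsection{The restriction at $p=3$}
Let $p=3$, $K=\QQ(\sqrt{-2})$ and $F=K(\sqrt[4]{-2})$. One prime $v\mid3$ of $K$ is inert in $F$, and the other, $v'$, splits. Coates and Sujatha \cite[Conjecture~A]{CS} conjecture that the dual fine Selmer group of an elliptic curve over $K_\infty$ is finitely generated over $\Zp$. This would follow from Iwasawa's conjecture $\mu=0$.

\begin{proposition}\label{prop:example}
There is a curve $E/K$ with $a_v=3$ and $a_{v'}=0$ with the following property. Let $E'$ be its twist by $F/K$. Assume that $E/K$ and $E'/K$ satisfy the hypotheses of Theorem~\ref{thm:B} and the Coates--Sujatha conjecture. Then, for $E/F$, the ratio $(e_n-e_{n-1})/\phi(3^n)$ tends to $9/4$ along one parity class of $n$.
\end{proposition}

For $E/F$, the ratio $S(\fs,n)/\phi(3^n)$ is infinite or tends to $3/2$ or $3$ along each parity class. As $\mu_\fs$ is an integer, \eqref{eq:main} then fails for every $\fs$, with or without $\delta_\fs$.

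\begin{proof}
\emph{The curve.} The field $L=\QQ(\sqrt2)$ has class number one, and $3$ is inert in it. With $\varepsilon=1+\sqrt2$, we have $\ZZ_2[\sqrt2]^\times=\{\pm1\}\times\varepsilon^{\ZZ_2}\times5^{\ZZ_2}$. Let $\psi_2:\ZZ_2[\sqrt2]^\times\to\FF_9^\times$ kill $5$ and agree with reduction modulo $3$ on global units. Then $x\mapsto(x_3\bmod3)\psi_2(x_2)^{-1}$ on unit id\`eles defines a character $\psi:G_L\to\FF_9^\times$, unramified outside $6$ and at infinity, whose conjugate is $\psi^3$. So $\bar\rho=\operatorname{Ind}_L^\QQ\psi$ is defined over $\FF_3$, and complex conjugation $c$ acts trivially on it. Its determinant is the product of the quadratic characters of $\QQ(\sqrt{-3})$ and $K$, so it is cyclotomic on $G_K$. Normalize reciprocity so that $\psi$ is a fundamental character of level two at $3$. Then $\bar\rho|_{G_{\QQ_3}}$ is isomorphic to the $3$-torsion of any supersingular curve over $\QQ_3$, since inertia and determinant determine it.

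Choose the pairing on $\bar\rho|_{G_K}$ so that $y^2=x^3-x-1$, which has $a=3$, gives a $K_v$-point of the twisted modular curve $X(\bar\rho)$. One of the $2$-isogenous curves $y^2=x^3-x$ and $y^2=x^3+4x$, which have $a=0$, gives a $K_{v'}$-point. The conic $X(\bar\rho)$ has good reduction outside $6$, and $K$ is imaginary with one prime above $2$. By Hilbert reciprocity the conic is $\mathbb P^1_K$. Weak approximation gives $E/K$ with $E[3]\cong\bar\rho$, $a_v=3$ and $a_{v'}=0$.

\emph{Local lines.} Put $\Omega=\FF_3((X))$. For a supersingular curve over $\QQ_3$, Corollary~\ref{cor:image} shows that $\col$ identifies $P\otimes_\Lambda\Omega$ with $\Omega^2$, and that $\ker\col_\sharp$ and $\ker\col_\flat$ span the two axes $\ell_\sharp$ and $\ell_\flat$. By \eqref{eq:Mlog}--\eqref{eq:intn} and the same corollary, $\col(N_n)=\omega_nH_n^{-1}\Lambda^2$. Modulo $3$ this is $X^{i_n}\FF_3[[X]]\oplus X^{j_n}\FF_3[[X]]$, where $i_n,j_n$ do not depend on $a$ and $(-1)^n(i_n-j_n)\to\infty$. An isomorphism between the $3$-torsion of two such curves extends to the finite flat models \cite{Ray}. So it respects the Kummer images, hence all these lattices, and hence $\ell_\sharp$ and $\ell_\flat$. (For $a=0$ this invariance goes back to Kim \cite{Kim}.)

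\emph{The $\mu$-invariants.} For $B\in\{E,E'\}$, let $V_B=\cX\otimes_\Lambda\Omega$, with $\cX$ formed for $B/K$. It equals $H^1(G_\Sigma(K_\infty),B[3])^\vee\otimes\Omega$, where $\Sigma$ is a finite set containing the bad primes and the places above $6\infty$. The Coates--Sujatha conjecture implies that the four lines $\partial\ell_{\bullet,v}$, $\partial\ell_{\bullet,v'}$ span $V_B$. It also implies $H^2(G_\Sigma(K_\infty),B[3])=0$ \cite[Theorem~3.2]{DRS}, so $\dim V_B=2$ by the global Euler characteristic formula. By \eqref{eq:signed}, we have $\mu_{(s,s')}(B)=0$ if and only if $\partial\ell_{s,v}+\partial\ell_{s',v'}=V_B$.

Since $\bar\rho(c)=1$, the same formula shows that $H^1(G_\Sigma(\QQ_\infty),\bar\rho)$ is finite. So $c$ acts on $V_E$ as $-1$. It also interchanges $\partial\ell_{\bullet,v}$ and $\partial\ell_{\bullet,v'}$, which therefore coincide. Hence $\mu_{(s,s')}(E)=0$ if and only if $s\ne s'$.

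Let $\chi$ and $\chi_L$ be the characters of $F/K$ and $L/\QQ$, so that $\chi^c=\chi\chi_L$ on $G_K$. Conjugation by $i=\sqrt{-1}\in\operatorname{End}_{G_L}(\bar\rho)=\FF_9$ multiplies $\bar\rho$ by $\chi_L$. So $c$ and $i$ together define an operator on $V_{E'}$ with square $-1$, and it preserves $\partial\ell_{\bullet,v}+\partial\ell_{\bullet,v'}$ for each sign. It preserves no line, as $-1$ is not a square in $\Omega$. Hence $\mu_{(\star,\star)}(E')=0$ for some sign $\star$.

\emph{The growth.} Let $n$ be even if $\star=\sharp$ and odd if $\star=\flat$. Theorem~\ref{thm:B}(ii) applies to $E/K$ and $E'/K$. For $E'$, the ratio $(e_n-e_{n-1})/\phi(3^n)$ tends to $\frac38+\frac38$. For $E$, it tends to $\min\big(\frac34+\mu_{(\star,\star)}(E),\ \frac98+\frac38\big)=\frac32$. Finally, $\sha(E/F_n)[3^\infty]$ is the direct sum of the corresponding groups for $E$ and $E'$ over $K_n$, and $\frac34+\frac32=\frac94$.
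\end{proof}

\end{document}
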